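# Completeness and Incompleteness of Binary Logical Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary logical relations show that a program treats a type abstractly, and that one implementation of the type may replace another. This paper studies how much they can show. The main theorem is that Reynolds's parametricity is complete for the simply typed λ-calculus at every order: a family of set-theoretic functionals that preserves all binary relations is the denotation of a closed λ-term. The proof replaces Kripke worlds by subgroups of a permutation group. On a single ground set, relations of infinite arity suffice. We then show that one observable Boolean type destroys completeness, by giving two contextually equivalent implementations that no finite chain of simulations connects. The invariant behind this example also shows that the standard PER model of System F is not parametric, even at closed types.

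## 1 Introduction

A binary logical relation starts from a relation $R$ between two interpretations of the ground types and extends it to functions:

$$f\;R[\sigma\to\tau]\;f' \quad\iff\quad \text{for all } a\;R[\sigma]\;a',\ \ f(a)\;R[\tau]\;f'(a').$$

Every λ-term is related to itself [Plotkin 1973; Reynolds 1983]. This fact yields free theorems for polymorphic programs and representation independence for abstract types. Li, Grodin and Harper [2026] recently gave it a directed, proof-relevant form. They separate a *vertical* relation, which records computation within one implementation, from a *horizontal* relation, which compares two implementations.

These results say that the method is sound. We ask about the converse:

*What is determined by the preservation of binary relations?*

The question has three classical forms. Is every parametric family definable? Can every pair of equivalent implementations be connected by simulations? In the model of partial equivalence relations (PERs), where types carry only vertical structure, is horizontal parametricity automatic? We show that the answers are yes, no, and no.

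### 1.1 From Kripke Worlds to Subgroups

Plotkin [1973; 1980] proved that, over an infinite ground set, invariance under binary relations implies definability up to rank two. At higher ranks he used Kripke relations. The difficulty already appears at

$$((\alpha\to\alpha)\to\alpha)\to(\alpha\to\alpha\to\alpha)\to\alpha ,$$

the type of higher-order abstract syntax. To read a function as a term, one applies it to a fresh variable. A Kripke relation provides a larger world containing such a variable, and an ordinary relation does not.

We recover the worlds from a group that permutes the variables. A finite context corresponds to the subgroup that fixes it. Parametricity makes a family invariant under the whole group, which places it in the empty context. A full function space also contains elements that belong to no finite context. We handle these by adding ground elements that belong to no finite context either.

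### 1.2 Observations and Persistence

Such elements cannot be added to a fixed type of Booleans, and completeness then fails. An operation $(\alpha\to\alpha)\to\mathsf{Bool}$ can force every simulation to mention points that no client can name. This gives an invariant of implementations, which we call *persistence*. In the PER model, persistence can be lost at an arbitrarily late stage of a computation. We use this to construct a realizer that violates its own free theorem.

### 1.3 Contributions and Synopsis

1. **Parametricity implies definability.** Section 3 proves that every parametric family of simple type is λ-definable, with no bound on the order of the type.
2. **A single ground set.** Section 4 characterizes definability over any nonempty set by ordinary relations of infinite arity. It also shows that the main theorem fails for families over finite sets.
3. **Simulation is incomplete.** Section 5 gives two finite implementations that are contextually equivalent and are not connected by any chain of simulations.
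4. **The PER model is not parametric.** Section 6 gives a closed type of pure System F with an element that is not related to itself.

One case remains open: invariance under binary relations on a single fixed infinite set. See Section 7.1.

## 2 Binary Logical Relations

We work in set theory with choice. Types are built by $\to$ from finitely many atoms $\alpha$. A *ground assignment* $D$ gives a set $D_\alpha$ for each atom. Put $D[\alpha]=D_\alpha$, and let $D[\sigma\to\tau]$ be the set of all functions $D[\sigma]\to D[\tau]$. We write $[\![t]\!]_\eta$ for the value of a term in an environment $\eta$, and $[\![t]\!]_D$ when $t$ is closed. An element is *definable* if it is the value of a closed term.

A relation $R$ from $D$ to $D'$ is a family $R_\alpha\subseteq D_\alpha\times D'_\alpha$. It extends to $R[\sigma]$ as in the introduction.

**Lemma 2.1 (Fundamental theorem; Plotkin 1973).** If $t:\sigma$ is closed, then $[\![t]\!]_D\;R[\sigma]\;[\![t]\!]_{D'}$. The same holds for relations of any arity.

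**Definition 2.2 (Parametric family).** A *parametric family* of type $\sigma$ consists of an element $e_D\in D[\sigma]$ for every $D$, such that $e_D\;R[\sigma]\;e_{D'}$ for every relation $R$ from $D$ to $D'$.

Here $D$ ranges over all sets. One may instead use the sets of a Grothendieck universe containing $\mathbb N$.

Only two kinds of relation are needed. The first is the graph of a bijection. If a group $H$ acts on each $G_\alpha$, then it acts on function spaces by

$$(h\cdot u)(v)=h\cdot u(h^{-1}\cdot v).$$

The graph of $h$ extends to the graph of this action. Hence $e_G$ is fixed by $H$ whenever $e$ is parametric. The second kind is a partial surjection.

**Lemma 2.3 (Partial surjections; Friedman 1975).** Suppose each $D_\alpha$ is nonempty and each $R_\alpha$ is a partial function onto $D'_\alpha$. Then each $R[\sigma]$ is a partial function onto $D'[\sigma]$.

*Proof.* Use induction on the type. If $f$ is related to both $g$ and $g'$, then $g=g'$, since every argument has a preimage. Given $g$, let $f(a)$ be a preimage of $g(a')$ when $a$ is related to $a'$. Choose $f(a)$ arbitrarily otherwise. ∎

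## 3 Parametricity Implies Definability

Fix a ground assignment $D$ whose sets are nonempty. We construct a group $H$, an assignment $G$ on which it acts, and a partial surjection $\mathsf{ev}$ from $G$ to $D$. They will have the property that $\mathsf{ev}$ sends $H$-fixed elements, at every type, to definable elements.

### 3.1 Contexts as Subgroups

Choose a set of typed variables and an environment $\nu$ such that every element of every $D[\sigma]$ is the value of infinitely many variables of type $\sigma$. Let $H$ be the group of type-preserving permutations of the variables. For a finite set $\Delta$ of variables, let $H_\Delta$ be the subgroup fixing each member of $\Delta$.

Each $h\in H$ gives an environment $\nu\circ h$. Write

$$[\![t]\!](h)=[\![t]\!]_{\nu\circ h}.$$

If $gt$ is the result of renaming the variables of $t$ by $g$, then $[\![gt]\!](h)=[\![t]\!](hg)$.

**Definition 3.1 (Admissible pair).** Let $K$ be a subgroup of $H$, and let $a$ be a partial function from $H$ to $D[\sigma]$. The pair $(K,a)$ is *admissible at $\sigma$* if the following hold.

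1. For $h\in\operatorname{dom}a$ and $k\in K$, we have $hk\in\operatorname{dom}a$ and $a(hk)=a(h)$.
2. For each finite $\Delta$ with $H_\Delta\subseteq K$, there is a term $t:\sigma$ with free variables in $\Delta$ such that $a\subseteq[\![t]\!]$.

Inclusion of partial functions means inclusion of graphs. Condition 2 requires a term even when $a$ is empty. It imposes nothing when $K$ contains no $H_\Delta$.

**Example 3.2 (Variables).** For a variable $z$, the pair $(H_{\{z\}},[\![z]\!])$ is admissible. Indeed, $H_\Delta\subseteq H_{\{z\}}$ implies $z\in\Delta$. Otherwise we could transpose $z$ with another variable outside $\Delta$.

### 3.2 The Permutation Model

For each atom, take one orbit for each admissible pair:

$$G_\alpha=\{(K,a,gK)\mid (K,a)\text{ is admissible at }\alpha,\ g\in H\}.$$

Define the action and the evaluation by

$$h\cdot(K,a,gK)=(K,a,hgK),\qquad \mathsf{ev}(K,a,gK)=a(g).$$

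Evaluation is defined exactly when $g\in\operatorname{dom}a$. By condition 1, it does not depend on the representative $g$.

We also write $\mathsf{ev}$ for the logical relation that it generates. Once this relation is known to be a partial function at $\sigma$, each $u\in G[\sigma]$ has a *profile*, the partial function

$$\widehat u(h)=\mathsf{ev}(h\cdot u).$$

Let $\operatorname{Stab}(u)$ be the stabilizer of $u$. The pair $(\operatorname{Stab}(u),\widehat u)$ always satisfies condition 1.

### 3.3 Reification and Reflection

**Lemma 3.3 (Profiles are the admissible pairs).** The following hold at every type $\sigma$.

- **Functionality.** The relation $\mathsf{ev}$ is a partial function.
- **Reification.** For every $u\in G[\sigma]$, the pair $(\operatorname{Stab}(u),\widehat u)$ is admissible.
- **Reflection.** If $(K,a)$ is admissible, then some $u\in G[\sigma]$ is fixed by $K$ and satisfies $a\subseteq\widehat u$.

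*Proof.* We prove the three statements together by induction on the type.

*Atoms.* Functionality holds by construction. For reflection, take $u=(K,a,K)$, whose profile is $a$.

For reification, let $u=(K,a,gK)$ be fixed by $H_\Delta$. Then

$$H_{g^{-1}\Delta}=g^{-1}H_\Delta\, g\subseteq K.$$

So $a\subseteq[\![t]\!]$ for a term $t$ with free variables in $g^{-1}\Delta$. The term $gt$ has its free variables in $\Delta$. Wherever $\widehat u$ is defined,

$$\widehat u(h)=a(hg)=[\![t]\!](hg)=[\![gt]\!](h).$$

*Function types.* Assume the three statements at $\sigma$ and $\tau$. For each variable $z:\sigma$, reflection and Example 3.2 give an element $\bar z\in G[\sigma]$, fixed by $H_{\{z\}}$, with

$$\mathsf{ev}(h\cdot\bar z)=\nu(hz)\qquad\text{for all }h\in H. \tag{1}$$

In particular, $\mathsf{ev}$ is onto $D[\sigma]$. Functionality at $\sigma\to\tau$ follows as in Lemma 2.3.

For reification, let $u\in G[\sigma\to\tau]$ be fixed by $H_\Delta$. Choose $z:\sigma$ outside $\Delta$, and put $w=u(\bar z)$. Then $H_{\Delta\cup\{z\}}$ fixes $w$. Reification at $\tau$ gives a term $t$ with free variables in $\Delta\cup\{z\}$ and $\widehat w\subseteq[\![t]\!]$. We claim that $\widehat u\subseteq[\![\lambda z.\,t]\!]$.

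Suppose $\widehat u(h)=f$, and let $c\in D[\sigma]$. Infinitely many variables have value $c$, so there is $z':\sigma$ outside $\Delta$ with $\nu(hz')=c$. Let $k$ exchange $z$ and $z'$. Then $k\in H_\Delta$, so $k\cdot u=u$ and

$$hk\cdot w=(h\cdot u)(hk\cdot\bar z).$$

The function on the right evaluates to $f$. By (1), its argument evaluates to $c$. Thus $\widehat w(hk)=f(c)$. The environment $\nu\circ hk$ agrees with $\nu\circ h$ on $\Delta$ and sends $z$ to $c$. Therefore

$$f(c)=[\![t]\!](hk)=[\![\lambda z.\,t]\!](h)(c),$$

which proves the claim.

For reflection, let $(K,a)$ be admissible at $\sigma\to\tau$. Choose a representative $v$ of each $K$-orbit in $G[\sigma]$. Put

$$L_v=K\cap\operatorname{Stab}(v),\qquad b_v(h)=a(h)\bigl(\widehat v(h)\bigr),$$

where $b_v$ has domain $\operatorname{dom}a\cap\operatorname{dom}\widehat v$.

The pair $(L_v,b_v)$ satisfies condition 1. For condition 2, suppose $H_\Delta\subseteq L_v$. Admissibility of $(K,a)$ gives $a\subseteq[\![t]\!]$, and reification at $\sigma$ gives $\widehat v\subseteq[\![s]\!]$. Both terms have their free variables in $\Delta$, and $b_v\subseteq[\![t\,s]\!]$.

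Reflection at $\tau$ now gives an element $w_v$ fixed by $L_v$ with $b_v\subseteq\widehat{w_v}$. Define

$$u(k\cdot v)=k\cdot w_v\qquad(k\in K).$$

This is well defined because $L_v$ fixes $w_v$. The function $u$ commutes with $K$, so it is fixed by $K$.

Finally, let $h\in\operatorname{dom}a$. We show that $h\cdot u$ is related to $a(h)$. Suppose $\mathsf{ev}(v')=c$, and write $v'=hk\cdot v$ with $k\in K$ and $v$ a representative. Then $\widehat v(hk)=c$ and $(h\cdot u)(v')=hk\cdot w_v$. The latter element evaluates to

$$b_v(hk)=a(hk)(c)=a(h)(c).$$

Hence $a\subseteq\widehat u$. ∎

### 3.4 Definability via the Fundamental Theorem

**Theorem 3.4 (Completeness of binary parametricity).** For every parametric family $e$ of simple type $\sigma$, there is a closed term $t:\sigma$ such that $e_D=[\![t]\!]_D$ for all $D$. The term is unique up to βη-conversion.

*Proof.* First let the sets of $D$ be nonempty, and construct $G$ as above. Parametricity for bijections shows that $e_G$ is fixed by $H=H_\varnothing$. Parametricity for $\mathsf{ev}$ shows that $\widehat{e_G}(1)=e_D$. Reification with $\Delta=\varnothing$ gives a closed term whose value is $e_D$.

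Now suppose that no single term works for all assignments. For each of the countably many closed terms $t:\sigma$, choose $D^t$ with $e_{D^t}\ne[\![t]\!]_{D^t}$. Put

$$D_\alpha=1+\coprod_t D^t_\alpha.$$

By the first paragraph, $e_D=[\![t]\!]_D$ for some $t$. The evident partial surjection from $D$ to $D^t$ relates this element to $e_{D^t}$, by parametricity. It also relates it to $[\![t]\!]_{D^t}$, by Lemma 2.1. These two elements are equal by Lemma 2.3, a contradiction.

Uniqueness is the theorem of Friedman [1975] that closed terms with the same value over infinite ground sets are βη-convertible. ∎

**Corollary 3.5 (Other forms of parametricity).** A family of simple type that preserves bijections and partial surjections preserves logical relations of every arity, and all Kripke logical relations.

*Proof.* The proof of Theorem 3.4 used only these two kinds of relation, so the family is definable. ∎

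**Corollary 3.6 (Higher-order abstract syntax).** The parametric families of type $((\alpha\to\alpha)\to\alpha)\to(\alpha\to\alpha\to\alpha)\to\alpha$ correspond bijectively to closed untyped λ-terms, up to renaming of bound variables.

*Proof.* The closed long normal forms of this type are the encodings of such terms. ∎

## 4 A Single Ground Set

The assignment $G$ is much larger than $D$. This section considers relations on $D$ alone. There is now one atom $o$, and $D$ is a nonempty set.

### 4.1 Relations of Infinite Arity

A relation $R\subseteq D^I$ extends to all types by the usual clause. An element $a\in D[\sigma]$ is *invariant* under $R$ if the constant $I$-tuple at $a$ lies in $R[\sigma]$.

For each type $\sigma$, take uncountably many variables, and at least $|D[\sigma]|$ of them. Let $I$ be the set of environments that take each value of each type infinitely often. This set is nonempty and is closed under changing finitely many values. Define

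$$T_\sigma=\{([\![t]\!]_\eta)_{\eta\in I}\mid t:\sigma\},\qquad R=T_o.$$

**Lemma 4.1 (Term tuples form a logical relation).** For every $\sigma$, we have $R[\sigma]=T_\sigma$.

*Proof.* Assume the equality at $\sigma$ and $\tau$. Application of terms gives $T_{\sigma\to\tau}\subseteq R[\sigma\to\tau]$.

Conversely, let $(g_\eta)_\eta\in R[\sigma\to\tau]$. Apply this tuple to a variable $z:\sigma$ and abstract over $z$. This gives a term $f_z$, in which $z$ is not free, such that

$$g_\eta(\eta z)=[\![f_z]\!]_\eta(\eta z)\qquad(\eta\in I). \tag{2}$$

We use a theorem of de Bruijn and Erdős [1951]. If each point $z$ of a set is assigned a finite set $F_z$ not containing $z$, then the set is a countable union of subsets $Z$ in which $z\notin F_{z'}$ for all $z,z'\in Z$. Take $F_z$ to be the free variables of $f_z$ of type $\sigma$. There are uncountably many variables, so some such $Z$ is infinite.

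Let $z,z'\in Z$ and $c\in D[\sigma]$. Applying (2) at $\eta'=\eta[z:=c,\,z':=c]$ gives

$$[\![f_z]\!]_\eta(c)=g_{\eta'}(c)=[\![f_{z'}]\!]_\eta(c).$$

Thus the terms $f_z$ with $z\in Z$ all define the same tuple.

Given $\eta$ and $c$, choose a variable $w:\sigma$ with $\eta w=c$. Choose $z\in Z$ outside $F_w\cup\{w\}$, and now put $\eta'=\eta[z:=c]$. Three applications of (2) give

$$g_\eta(c)=[\![f_w]\!]_\eta(c)=[\![f_w]\!]_{\eta'}(c)=g_{\eta'}(c)=[\![f_z]\!]_{\eta'}(c)=[\![f_z]\!]_\eta(c).$$

So $(g_\eta)_\eta$ is that common tuple. ∎

**Theorem 4.2 (Definability over one set).** An element of $D[\sigma]$ is definable if and only if it is invariant under $R$ and under the empty unary relation.

*Proof.* Necessity is Lemma 2.1. For sufficiency, let $a$ be invariant under both relations, and write $\sigma=\sigma_1\to\dots\to\sigma_n\to o$.

Read types as Boolean formulas with $o$ false. The empty relation extends to the full predicate at true types and to the empty predicate at false types. So $\sigma$ is true.

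Every true type has a closed term. Indeed, some $\sigma_i$ is false, so all argument types of $\sigma_i$ are true. By induction they have closed terms $\vec s$, and $s=\lambda\vec x.\,x_i\,\vec s$ is a closed term of type $\sigma$.

By Lemma 4.1, some term $t$ has value $a$ in every environment of $I$. Every finite assignment extends to a member of $I$, so $t$ has value $a$ in every environment. In $\lambda\vec x.\,t\,\vec x$, replace each free variable by the constant function $\lambda\vec y.\,s\,\vec x$ of its type. The resulting closed term has value $a$. ∎

### 4.2 Families over Finite Sets

Theorem 4.2 applies to finite $D$, but its relation has infinite arity. Some use of infinity cannot be avoided.

**Proposition 4.3 (Failure over finite sets).** There is a family indexed by the finite sets that preserves all binary relations between them and has an undefinable component.

*Proof.* Suppose not. By Lemma 2.1 and König's lemma, an element over a finite set would be definable exactly when, for every sufficiently large $n$, it extends to a relation-preserving family over the sets of size at most $n$. The condition for each $n$ is decidable. Thus undefinability would be recursively enumerable, as definability is. This contradicts the undecidability of λ-definability over finite sets [Loader 2001]. ∎

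## 5 Representation Independence

Add a type $\mathsf{Bool}$, with its two constants and conditionals at the ground types. It is interpreted by the same two-element set in every model, and its logical relation is equality.

An *implementation* is a set $X$ with an operation $\varphi:(X\to X)\to\mathsf{Bool}$. A *simulation* between two implementations is a relation between their carriers under which their operations are related. A *client* is a closed term of type $((\alpha\to\alpha)\to\mathsf{Bool})\to\mathsf{Bool}$. Two implementations are *contextually equivalent* if every client returns the same result on both.

### 5.1 Persistence

For use in Section 6, we allow a sequence of operations $\varphi_n$. A single operation is treated as a constant sequence. Define tests $p_n:X\to\mathsf{Bool}$, and maps $c_n^y:X\to X$ for $y\in X$, by

$$
\begin{aligned}
p_0(y)&=\mathsf{true},\\
c_n^y(z)&=\text{if }p_n(z)\text{ then }y\text{ else }z,\\
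p_{n+1}(y)&=\bigl[\varphi_n(c_n^y)\ne\varphi_n(\mathrm{id})\bigr].
\end{aligned}\tag{3}
$$

Square brackets denote the truth value of a condition.

**Definition 5.1 (Persistence).** An implementation is *persistent* if, for every $n$, some point passes the test $p_n$.

**Lemma 5.2 (Invariance of persistence).** If there is a simulation between two implementations, then both are persistent or neither is.

*Proof.* Let $\rho$ be a simulation from $(X,\varphi)$ to $(X',\varphi')$. By induction on $n$, if $x\,\rho\,x'$ then $p_n(x)=p'_n(x')$, and $c_n^x$ is related to $c_n'^{\,x'}$.

Suppose $(X,\varphi)$ is persistent. Fix $n$ and choose $y$ passing $p_{n+1}$. If no point in the domain of $\rho$ passed $p_n$, then $c_n^y$ would fix that domain pointwise. Both $c_n^y$ and $\mathrm{id}_X$ would then be related to $\mathrm{id}_{X'}$. This would give

$$\varphi_n(c_n^y)=\varphi'_n(\mathrm{id})=\varphi_n(\mathrm{id}),$$

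contrary to the choice of $y$. So some related pair $(x,x')$ passes the $n$th test. Hence $(X',\varphi')$ is persistent. The converse relation gives the other direction. ∎

The point $y$ need not lie in the domain of $\rho$. Its existence forces other points into that domain.

### 5.2 Two Implementations That Cannot Be Connected

Consider the implementations

$$M=\bigl(\{0,1\},\ g\mapsto[g=\mathrm{id}]\bigr),\qquad N=\bigl(\{*\},\ g\mapsto\mathsf{true}\bigr).$$

**Theorem 5.3 (Incompleteness of simulation).** The implementations $M$ and $N$ are contextually equivalent. No finite chain of simulations connects them, whatever intermediate implementations are used. Persistence is a parametric family of type $((\alpha\to\alpha)\to\mathsf{Bool})\to\mathsf{Bool}$ that is not definable.

*Proof.* Put a client in long normal form $\lambda\varphi.\,b$. The term $b$ is a constant, a conditional of smaller terms of the same kind, or $\varphi(\lambda x.\,u)$. In the last case, $x$ is the only variable of type $\alpha$ in scope. So $u$ is a tree of conditionals with $x$ at every leaf, and $\lambda x.\,u$ denotes the identity. Both implementations return true on the identity. Induction on $b$ proves contextual equivalence.

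In $M$, induction on $n$ shows that both points pass $p_n$ and that each $c_n^y$ is constant. In $N$, no point passes $p_1$. Thus $M$ is persistent and $N$ is not. Lemma 5.2 rules out a chain and shows that persistence is parametric. It is not definable because it distinguishes $M$ from $N$. ∎

### 5.3 Relations on Closed Terms

The same obstruction applies to relations on the closed terms of a pure language in which each closed Boolean has a unique value. Assume that the relations are closed under expansion, as in Li, Grodin and Harper [2026].

The expressions in (3) are terms, so related arguments give equal test results. If $p_n\,x$ computes to false, then $c_n^y\,x$ computes to $x$. Closure under expansion therefore relates $c_n^y$ to the identity exactly as in Lemma 5.2. No step inspects a witness of relatedness, so allowing proof-relevant witnesses does not remove the obstruction.

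## 6 The PER Model

Regard natural numbers as codes of partial recursive functions. A PER $A$ is a symmetric, transitive relation on $\mathbb N$, with domain $|A|$. Two codes are equal in $A\to B$ when they send $A$-equal inputs to $B$-equal outputs. A universal type is interpreted by the intersection of its instances over all PERs.

A relation between PERs is a relation between their domains that respects both equalities. Two codes of function type are related when they belong to the respective domains and send related inputs to related outputs. Two codes of type $\forall X.\,T$ are related when they belong to the respective domains and are related in $T$ for every relation assigned to $X$.

Parametricity requires the relation at a closed type to be its equality. In particular, every element of a closed type must be related to itself. We refute even this weaker requirement.

We use the Church types $\mathsf{Nat}$ and $\mathsf{Bool}$. In this model, every element of $\mathsf{Nat}$ equals a Church numeral, and every element of $\mathsf{Bool}$ equals one of the two Church Booleans [Hyland, Robinson and Rosolini 1990]. Numerals and Booleans are related to themselves, and distinct ones are unrelated. So the relations at these two types are their equalities. We suppress the computable conversions between these types and $\mathbb N$ or $\{0,1\}$.

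### 6.1 Recognizing the Discrete PER

Let $\Omega$ be equality on all of $\mathbb N$. Given codes $i$ and $j$, consider the dovetailed search for an $n$ such that $i(n)$ or $j(n)$ converges to a value other than $n$.

**Lemma 6.1 (Rigidity).** If $i\in|\mathsf{Nat}\to X|$, $j\in|X\to\mathsf{Nat}|$ and $X\ne\Omega$, then the search succeeds.

*Proof.* If some $n$ is outside $|X|$, then $i(n)\ne n$. Otherwise $X$ identifies distinct numbers $m$ and $n$. Then $j(m)=j(n)$, so the search succeeds at $m$ or at $n$. ∎

The search distinguishes $\Omega$ from an isomorphic copy, but only by failing to terminate. To record that distinction in a closed type, we need an infinite computation whose result is unrelated to its finite approximations. Persistence provides one.

### 6.2 Persistence of Codes

Put

$$S(X)=\mathsf{Nat}\to(X\to X)\to\mathsf{Bool},\qquad P=\forall Y.\,(\forall X.\,S(X)\to Y)\to Y.$$

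For a code $\psi$, let $\mathsf{pack}\,\psi$ be a code for $k\mapsto k\,\psi$. If $\psi$ and $\psi'$ are equal in some $S(X)$, then their packages are equal in $P$.

The equations (3) compute codes $p_n$ and $c_n^y$ from $\psi$, without reference to a PER. If $\psi\in|S(X)|$, then $p_n\in|X\to\mathsf{Bool}|$, and $c_n^y\in|X\to X|$ for all $y\in|X|$. Call $\psi$ *persistent over $X$* if each $p_n$ is passed by some member of $|X|$.

**Lemma 6.2 (Persistence is a property of codes).**

1. If $\psi\in|S(X)|$ and $\psi'\in|S(X')|$ are related by a relation between $X$ and $X'$, then $\psi$ is persistent over $X$ if and only if $\psi'$ is persistent over $X'$.
2. If $\psi\in|S(X)|\cap|S(X')|$, then $\psi$ is persistent over $X$ if and only if it is persistent over $X'$.

*Proof.* The first statement has the proof of Lemma 5.2, since all maps used there have codes.

For the second, suppose $\psi$ is persistent over $X$. Fix $n$, and choose $y\in|X|$ passing $p_{n+1}$. If no member of $|X'|$ passed $p_n$, then the code $c_n^y$ would fix every member of $|X'|$. It would therefore equal the identity in $X'\to X'$, even if $y\notin|X'|$. Since $\psi\in|S(X')|$, the Booleans $\psi\,n\,c_n^y$ and $\psi\,n\,\mathrm{id}$ would be equal. This contradicts the choice of $y$. The other direction is symmetric. ∎

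**Corollary 6.3 (Separation of packages).** If $\psi$ is persistent and $\psi'$ is not, then $\mathsf{pack}\,\psi$ and $\mathsf{pack}\,\psi'$ are not related at $P$.

*Proof.* Let $Y$ be the PER with domain $\bigcup_X|S(X)|$ whose classes are the persistent codes and the remaining codes. It is well defined by Lemma 6.2(2).

Apply Lemma 6.2(1) to the equality of $X$. It shows that the identity code belongs to $\forall X.\,S(X)\to Y$. For arbitrary relations, the same statement shows that this code is related to itself when $Y$ is assigned its equality. Applying the two packages to it gives $\psi$ and $\psi'$, which are different in $Y$. ∎

For $t\in\mathbb N\cup\{\infty\}$, choose a code $\psi_t\in|S(\Omega)|$ with

$$\psi_t\,n\,g=\begin{cases}[\,g(n)=n+1\,]&\text{if }n<t,\\ \mathsf{false}&\text{if }n\ge t.\end{cases}$$

**Lemma 6.4 (Finite stages collapse).** For finite $t$, the package of $\psi_t$ equals that of $\psi_0$ in $P$. The code $\psi_\infty$ is persistent, and no $\psi_t$ with finite $t$ is persistent.

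*Proof.* For $1\le t<\infty$, let $X$ be equality on $\{0,\dots,t-1\}$. Both $\psi_t$ and $\psi_{t-1}$ belong to $|S(X)|$. They are equal there, because no $g:X\to X$ sends $t-1$ to $t$. Induction on $t$ proves the first statement.

For $\psi_\infty$ over $\Omega$, induction shows that $p_n$ is passed exactly by $n$ when $n\ge1$. For $\psi_t$ with finite $t$, no point passes $p_{t+1}$. ∎

### 6.3 An Element That Is Not Related to Itself

**Theorem 6.5 (The PER model is not parametric).** The closed System F type

$$\forall X.\,(\mathsf{Nat}\to X)\to(X\to\mathsf{Nat})\to P$$

has an element in the PER model that is not related to itself. The failure occurs at the graph of an isomorphism.

*Proof.* Given $i$ and $j$, compute a code $\psi^{i,j}$ for the following procedure. On inputs $n$ and $g$, run the search of Section 6.1 for $n$ steps. If it has succeeded, return false. Otherwise return $[g(n)=n+1]$.

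Thus $\psi^{i,j}$ behaves as $\psi_t$, where $t$ is the running time of the search, possibly infinite. Let $e$ be a code for

$$i\mapsto j\mapsto\mathsf{pack}\,\psi^{i,j}.$$

To see that $e$ belongs to the stated type, fix $X$. Let $i,i'$ be equal in $\mathsf{Nat}\to X$, and let $j,j'$ be equal in $X\to\mathsf{Nat}$. There are two cases.

- If $X\ne\Omega$, both searches succeed by Lemma 6.1. Both results equal $\mathsf{pack}\,\psi_0$ by Lemma 6.4.
- If $X=\Omega$, the two pairs compute the same total functions. Either both searches succeed, and the results are equal as before, or neither succeeds, and both results equal $\mathsf{pack}\,\psi_\infty$.

Now let $E$ be equality on the even numbers, and relate $\Omega$ to $E$ by $\{(n,2n)\mid n\in\mathbb N\}$. The arguments

$$(n\mapsto n,\ n\mapsto n)\qquad\text{and}\qquad(n\mapsto 2n,\ m\mapsto m/2)$$

are related. The search runs forever on the first pair and succeeds on the second. So $e$ returns the package of a persistent code on the first, and that of a nonpersistent code on the second. These results are unrelated by Corollary 6.3. ∎

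## 7 Conclusion, Discussion, Related and Future Work

For pure simple types, binary parametricity determines everything that it could: the parametric families are exactly the programs. With observable Booleans, it leaves a gap that composition of simulations does not close. In the PER model, it does not follow from uniform realizability.

### 7.1 Definability and Invariance

The closest results to Theorem 3.4 are those of Plotkin [1973; 1980] described in Section 1.1. Statman [1982; 1985] studied definability through invariance, and characterized it using models extended by indeterminates. Jung and Tiuryn [1993] used Kripke relations of varying arity. Our term tuples in Section 4 are theirs in spirit, with the free-set argument replacing the passage to a larger world. To our knowledge, sufficiency of ordinary relations at all orders was not known.

Section 3 combines several older ideas. Läuchli [1970] used permutation invariance to obtain completeness for inhabitation of types. Partial surjections between type hierarchies come from Friedman [1975]. Finite supports are used as in Gabbay and Pitts [2002], and the paired induction follows normalization by evaluation [Berger and Schwichtenberg 1991]. The additional ingredient is the definition of admissibility for *every* subgroup, which lets reflection handle arguments without finite support.

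We have not shown that invariance under binary relations on one fixed infinite set implies definability. Theorem 3.4 uses larger sets, and Theorem 4.2 uses larger arities. That form of Plotkin's problem remains open.

Atkey [2009] proved adequacy of higher-order abstract syntax using Kripke parametricity. Corollary 3.6 shows that ordinary parametricity suffices for set-theoretic families. Families over finite sets are studied by van Gool, Melliès and Moreau [2023]. Proposition 4.3, a direct consequence of Loader's theorem, shows that parametricity does not force their components to be definable.

### 7.2 Simulations

Mitchell [1991] studied the completeness of logical relations for data abstraction. Pitts [1998] and Sumii and Pierce [2007] gave equivalences beyond the reach of a single simulation. Theorem 5.3 excludes every finite chain, using two finite implementations and no recursion or effects. Complete methods must therefore change the notion of relation, as prelogical relations do [Honsell and Sannella 2002]. It would be useful to develop such a method in the directed setting of Li, Grodin and Harper [2026].

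### 7.3 Parametricity of PERs

Bainbridge, Freyd, Scedrov and Scott [1990] obtained a parametric PER model by restricting intersections to their parametric elements. Hyland, Robinson and Rosolini [1990] showed that the unrestricted model interprets algebraic types as expected. Freyd, Robinson and Rosolini [1992] studied when uniform families between realizable functors are dinatural, and found that they need not be. Lemma 6.1 is a coding phenomenon of that kind.

Theorem 6.5 uses no PER parameters and no undefinable functors. To our knowledge, it is the first example of an element of a closed System F type that fails parametricity in the standard model. Its result has an existential type. We leave open whether such an element can be found at a closed type of the form $\forall X.\,T\to\mathsf{Bool}$.
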